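# Path decompositions of orientations of regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pullman conjectured that every orientation $D$ of a regular graph of odd degree $d$ has a decomposition into $\operatorname{ex}(D):=\frac12\sum_v|d^+(v)-d^-(v)|$ paths. Girão, Granet, Kühn, Lo, and Osthus proved this for large complete graphs. We prove the conjecture asymptotically for all regular graphs: $(1+o(1))\operatorname{ex}(D)$ paths suffice as $d\to\infty$, whatever the number of vertices. We also obtain asymptotically optimal bounds for regular oriented graphs and regular digraphs.

## 1. Introduction

Lovász [14] showed in 1968 that a graph on $n$ vertices with all degrees odd has a decomposition into $n/2$ paths. Much is now known about related problems in sparse undirected graphs. For instance, Montgomery, Müyesser, Pokrovskiy, and Sudakov [15] approximately decomposed regular graphs into long paths, and Chen, Folz, and Shan [5] proved the linear arboricity conjecture for large degrees. Directed problems of this kind are already difficult for orientations of complete graphs, where they include Kelly's conjecture on Hamilton decompositions. The latter was proved for large tournaments by Kühn and Osthus [12].

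### 1.1. Background

The *path number* $\operatorname{pn}(D)$ of a digraph $D$ is the least number of directed paths whose edge sets partition $E(D)$. Write
$$\operatorname{ex}_D(v):=d_D^+(v)-d_D^-(v)\qquad\text{and}\qquad \operatorname{ex}(D):=\frac12\sum_{v}|\operatorname{ex}_D(v)|.$$
In any decomposition, $v$ is an endpoint of at least $|\operatorname{ex}_D(v)|$ paths, so $\operatorname{pn}(D)\ge\operatorname{ex}(D)$. Equality holds for acyclic digraphs [3] and for random digraphs in a wide range of densities [6]. Pullman proposed the following directed counterpart of Lovász's theorem (see [17, 18]).

**Conjecture 1.1 (Pullman).** *If $d$ is odd, then every orientation $D$ of a $d$-regular graph satisfies $\operatorname{pn}(D)=\operatorname{ex}(D)$.*

For complete graphs this is the 1976 conjecture of Alspach, Mason, and Pullman [2]. Following work of Lo, Patel, Skokan, and Talbot [13], it was proved for large orders by Girão, Granet, Kühn, Lo, and Osthus [7]. Reid and Wayland [18] settled the case $d=3$. Patel and Yıldız [17] proved Conjecture 1.1 for random regular graphs of fixed degree and for graphs whose girth is large in terms of $d$.

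For arbitrary regular graphs, the best bound we have found in the literature is $\operatorname{ex}(D)+O(n\log d)$, where $n$ is the order of $D$. It follows from the cycle decomposition theorem of Knierim, Larcher, Martinsson, and Noever [10]. Since $\operatorname{ex}(D)$ can equal $n/2$, this loses a factor of order $\log d$. Recently, Mubayi and Verstraëte [16] gave an averaging argument which finds one long path in an Eulerian digraph. Bai and Wu [4] developed it to obtain fractional cycle decompositions of total weight $O(n)$.

### 1.2. New results

We prove Conjecture 1.1 asymptotically, with no assumption on the order or structure of the graph.

**Theorem 1.2.** *For every $\varepsilon>0$ there is $d_0$ such that, for all odd $d\ge d_0$, every orientation $D$ of a $d$-regular graph on $n$ vertices satisfies*
$$\operatorname{pn}(D)\le \operatorname{ex}(D)+\varepsilon n\le(1+2\varepsilon)\operatorname{ex}(D).$$

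Call a digraph *$r$-regular* if all its in- and outdegrees equal $r$. The path number of large $r$-regular oriented graphs with $r\ge(3/8+\varepsilon)n$ was determined in [7]. The next result applies to every large degree.

**Theorem 1.3.** *For every $\varepsilon>0$ there is $r_0$ such that, for all $r\ge r_0$, every $r$-regular digraph on $n$ vertices has a decomposition into at most $(1+\varepsilon)n$ paths. For oriented graphs, $(1/2+\varepsilon)n$ paths suffice.*

Counting edges in disjoint unions of complete digraphs and of regular tournaments shows that both constants are optimal.

Both results are cases of one theorem. For $\kappa\in\{1,2\}$, define
$$\operatorname{ex}_\kappa(D):=\frac12\sum_v\max\{|\operatorname{ex}_D(v)|,\kappa\}.$$

**Theorem 1.4.** *For every $\varepsilon>0$ there are $\xi>0$ and $d_0$ such that the following holds for all $d\ge d_0$. Let $D$ be a digraph on $n$ vertices with $d^+(v)+d^-(v)=(1\pm\xi)d$ for all $v$. Let $\kappa:=1$ if $D$ is an oriented graph and $\kappa:=2$ otherwise. Then*
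$$\operatorname{pn}(D)\le\operatorname{ex}_\kappa(D)+\varepsilon n.$$

If all degrees are odd, then $\operatorname{ex}_1(D)=\operatorname{ex}(D)\ge n/2$, which gives Theorem 1.2. If $D$ is regular, then $\operatorname{ex}_\kappa(D)=\kappa n/2$, which gives Theorem 1.3. We do not prove the exact form of Conjecture 1.1 (see Section 11).

### 1.3. Organisation of the paper

Section 2 sketches the proof, and Sections 3 and 4 contain notation and basic tools. Section 5 bounds fractional path numbers using random walks, and Section 6 introduces a random removal process. In Section 7 we state two further lemmas and derive Theorem 1.4. These lemmas are proved in Sections 8–10. Section 11 discusses open problems.

## 2. Proof overview

### 2.1. From fractional to integral decompositions

We remove paths at random, at rates given by an optimal fractional path decomposition of the current digraph. Each edge then disappears at rate one. The expected number of wasted paths is at most twice the integral over time of the *surplus*, which is the fractional path number minus the excess. We stop when the degrees have dropped to a large constant and absorb the leftover into a sparse subdigraph reserved at the start. Thus the main task is to show that the surplus stays small.

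### 2.2. Digraphs without clusters

The argument of [16] compares the best paths from the two ends of an edge inside a random set of vertices. It shows that the surplus is $O(n)$. We compare the two ends of a long random walk instead. This gives a surplus of $o(n)$ whenever random walks spread over sets much larger than a neighbourhood. Once most edges have been removed, the codegrees are small and this condition holds.

### 2.3. General digraphs

Early in the process, walks may be trapped in *clusters*. These are almost isolated sets whose size is proportional to the degree, similar to the robust components of [11] and the dense spots of [15]. A cluster requires about $d/2$ almost spanning paths, and it may contain only just enough endpoints for them. Moreover, almost all of these paths may have to pass through one outside vertex which is shared with other clusters.

We contract the clusters, in the spirit of amalgamation [8], and round a flow in the resulting network. This produces a random *layout* which coordinates the paths at all outside vertices. As in [7], the layout prescribes some edges and endpoints, and its remaining edges are later replaced by paths. After almost all edges at the clusters have been covered in this way, the random walk bound applies to what is left.

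## 3. Notation

We write $a\ll b$ to mean that $a$ is chosen sufficiently small in terms of $b$. Hierarchies are read from right to left. We put $x_+:=\max\{x,0\}$ and ignore rounding where it is immaterial.

Digraphs have no loops and at most one edge $uv$ for each ordered pair $(u,v)$. An *oriented graph* never contains both $uv$ and $vu$. Paths are directed, and a path with one vertex is *trivial*. Write
$$d(v):=d^+(v)+d^-(v),\qquad d^{\max}(v):=\max\{d^+(v),d^-(v)\},\qquad N(v):=N^+(v)\cup N^-(v).$$
The minimum and maximum of $d(v)$ are $\delta(D)$ and $\Delta(D)$, and $\delta^0(D)$ is the smallest in- or outdegree. We write $e(Y,Z)$ for the number of edges from $Y$ to $Z$, and $e(Y):=e(Y,Y)$. For a function $g$ and a set $Y$, we put $g(Y):=\sum_{y\in Y}g(y)$.

## 4. Preliminaries

### 4.1. Standard tools

We use the Chernoff, Hoeffding, and bounded differences inequalities (see [9]), linear programming duality, and König's edge-colouring theorem. We also use the integrality of flow polytopes in the following form.

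**Fact 4.1.** *For every non-negative source–sink flow $g$ in a finite network, there is a random integer flow $Z$ with $\mathbb EZ=g$ and $Z(e)\in\{\lfloor g(e)\rfloor,\lceil g(e)\rceil\}$ for every arc $e$.*

### 4.2. Some properties of the surplus

Let $G=(V,E)$ be a digraph and $f\colon E\to\mathbb R_{\ge0}$. Let $f^+(v)$ and $f^-(v)$ be the total weights of the outedges and inedges at $v$. An *instance* is a pair $(f,m)$, where $m(v)\ge\max\{f^+(v),f^-(v)\}$ for all $v\in V$. Put
$$s^+(v):=m(v)-f^-(v),\qquad s^-(v):=m(v)-f^+(v),\qquad s(v):=s^+(v)+s^-(v).$$
Thus $s^+(v)$ and $s^-(v)$ are the supplies of starting and ending points at $v$. Let $\operatorname{ex}(f,m):=m(V)-f(E)=s^\pm(V)$.

In a family of paths with non-negative weights, the *load* of an edge or vertex is the total weight of the paths containing it. Trivial paths are allowed. Let $\operatorname{pn}^*(f,m)$ be the least total weight of a family with edge loads exactly $f$ and vertex loads at least $m$. The *surplus* is
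$$\operatorname{sur}(f,m):=\operatorname{pn}^*(f,m)-\operatorname{ex}(f,m).$$
We write $G$ in place of $f$ if $f\equiv1$, and we omit $m$ if also $m=d^{\max}$. This agrees with the earlier definition of $\operatorname{ex}(G)$.

**Proposition 4.2.** *Let $(f,m)$ and $(f',m')$ be instances on $G=(V,E)$.*

(a) *If $f'\le f$, then $\operatorname{sur}(f,m)\le\operatorname{sur}(f',m')+2(f-f')(E)+\sum_v(m'(v)-m(v))_+$.*

(b) *If a weighted family of paths has edge loads $f_0$ and vertex loads $m_0$, then $\operatorname{sur}(f+f_0,m+m_0)\le\operatorname{sur}(f,m)$.*

(c) *If $H$ is obtained from $G$ by attaching leaves and $m(v)=d_H^{\max}(v)$ for $v\in V$, then $\operatorname{ex}(H)=\operatorname{ex}(G,m)\ge\operatorname{ex}(G)$ and $\operatorname{sur}(H)\le\operatorname{sur}(G,m)$.*

*Proof.* For (a), take an optimal family for $(f',m')$. Add single edges with weights $f-f'$ and trivial paths with weights $(m-m')_+$. For (b), the given family has total weight $m_0(V)-f_0(E)$.

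For (c), each leaf contributes one to both $\sum d_H^{\max}$ and $e(H)$, which gives the equality. In a family for $(G,m)$, the paths starting at $v$ have weight at least $s^+(v)$, and those ending at $v$ have weight at least $s^-(v)$. This is enough to extend them over the pendant edges. ∎

## 5. Fractional decompositions and random walks

Given an instance with $m>0$, define substochastic matrices
$$P(v,u):=\frac{f(vu)}{m(v)}\qquad\text{and}\qquad Q(v,u):=\frac{f(uv)}{m(v)}.$$
They describe forward and backward random walks, which are killed with the missing probability. For $T\in\mathbb N$, put
$$p^+(x):=\max_u\frac1T\sum_{j=1}^TP^j(x,u)\qquad\text{and}\qquad p^-(x):=\max_u\frac1T\sum_{j=1}^TQ^j(x,u).$$

**Lemma 5.1 (Random walk lemma).** *Let $\delta$ be sufficiently large and $T:=\lceil\delta^{1/4}\rceil$. If $(f,m)$ is an instance on $n$ vertices with $f\le1$ and $\delta\le m\le\delta^2$, then*
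$$\operatorname{sur}(f,m)\le 9\sum_xm(x)\bigl(p^+(x)+p^-(x)\bigr)+\frac nT.$$

Step 1 below is a weighted form of the argument in [16], whose authors attribute it to GPT-6 Astra. Another weighted form appears in [4].

*Proof.* By duality, there are $w_0\colon E\to\mathbb R$ and $z\colon V\to\mathbb R_{\ge0}$ such that the edge and vertex weights on any path sum to at most $1$, and $\operatorname{pn}^*(f,m)=\sum fw_0+\sum mz$.

Add a vertex $\infty$ with $f(\infty v):=s^+(v)$, $f(v\infty):=s^-(v)$, and $m(\infty):=\operatorname{ex}(f,m)$. This makes $f$ a circulation. For $u,v\in V$, set
$$w(vu):=w_0(vu)+z(v),\qquad w(v\infty):=z(v),\qquad w(\infty v):=-1.$$
Then $\operatorname{sur}(f,m)=\sum_ef(e)w(e)$, where the sum includes the new edges.

**Step 1: Influences.** For $x\in V$ and $S\subseteq V$, let $F_x(S)$ be the largest $w$-weight of an $(x,\infty)$-path with all internal vertices in $S$. The function $F_x$ is increasing and takes values in $[0,1]$. Put $F_\infty:=0$.

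Fix $p\in[1/3,2/3]$ and let $S$ contain each vertex independently with probability $p$. Define
$$g_x:=\mathbb EF_x(S),\qquad \partial_uF_x(Y):=F_x(Y\cup\{u\})-F_x(Y\setminus\{u\}),\qquad I_x(u):=\mathbb E\,\partial_uF_x(S).$$
The sum $I_x:=\sum_uI_x(u)$ is the derivative of $g_x$ with respect to $p$. Hence
$$\int_{1/3}^{2/3}I_x\,dp\le1.\tag{5.1}$$
For $vu\in E$ we have $w(vu)+F_u(S\setminus\{v\})\le F_v(S\cup\{u\})$, and so
$$w(vu)\le g_v-g_u+I_v(u)+I_u(v).\tag{5.2}$$

**Step 2: Replacing edges by walks.** Give each walk $W=v_0\dots v_T$ in the support of $f$ the weight
$$\pi(W):=\prod_{i=1}^Tf(v_{i-1}v_i)\Big/\prod_{i=1}^{T-1}m(v_i).$$
For each $i$, the walks with $v_i=x$ have total weight $m(x)$, and those with $i$th edge $e$ have total weight $f(e)$.

Obtain $W'$ from $W$ by successively erasing cycles which avoid $\infty$. Let $\ell(e)$ be the $\pi$-weighted number of erased occurrences of $e$, divided by $T$. Then $\ell$ is a circulation on $E$.

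We claim that $\ell\le T^2/\delta$. Indeed, condition on the $i$th edge being $e$, and expose the walk forwards and backwards, stopping at $\infty$. Each of the at most $T$ steps repeats a vertex with probability at most $T/\delta$, which proves the claim. By (5.2),
$$\sum_e\ell(e)w(e)\le\frac{2T^2}{\delta}\sum_xI_x.\tag{5.3}$$

Let $A$ be the set of vertices of $W$ before its first visit to $\infty$, and $A'$ the set of those after its last visit. If there is no such visit, let $A=A'=V(W)$. Then
$$w(W')\le F_{v_0}(S\cup A)-F_{v_T}(S\setminus A').\tag{5.4}$$
To see this, extend $W'$ by a path attaining $F_{v_T}(S\setminus A')$. The portion up to the first visit to $\infty$ has weight at most $F_{v_0}(S\cup A)$. The rest consists of cycles through $\infty$, each of weight at most $0$.

**Step 3: Adding the vertices of a walk.** Fix $v_0=x\in V$. The subsequent vertices $v_1,v_2,\dots$ of $A$ follow the killed walk $P$. Adding them to $S$ in reverse order gives
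$$F_x(S\cup A)-F_x(S)\le\sum_i\partial_{v_i}F_x(S\cup U_i),$$
where $U_i$ is the set visited by the killed walk in steps $i+1,\dots,T$. Condition on $v_i=u$ and write $U:=U_i$. We claim that
$$\mathbb E\,\partial_uF_x(S\cup U)\le3I_x(u)+\rho,\qquad\text{where }\rho:=Te^{-\delta/(18T^2)}.\tag{5.5}$$

Call $v$ *bad for $Y$* if
$$\frac1p\sum_{y\in Y}P(v,y)+1-\sum_{y\in V}P(v,y)>1+\frac1T.$$
For $Y=S$, the left side has mean $1$. Adding $U$ increases it by at most $3T/\delta\le1/(2T)$. Also $\sum_y(P(v,y)/p)^2\le9/\delta$, and $U$ is independent of $S$. By Hoeffding's inequality, the probability that some vertex of $U\cup\{u\}$ is bad for $S\cup U$ is at most $\rho$.

For fixed $Y$ and $U$,
$$\mathbb P(S\cup U=Y)=\mathbb P(S=Y)\,\mathbf 1_{U\subseteq Y}\,p^{-|U|}.$$
Each step from a vertex which is not bad multiplies the expectation of $\mathbf 1_{U\subseteq Y}p^{-|U|}$ by at most $1+1/T$. So the walks with no bad vertex contribute at most $(1+1/T)^T\le3$ to this expectation. As $0\le\partial_uF_x\le1$, this proves (5.5).

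It follows that, given $v_0=x$,
$$\mathbb E\bigl[F_x(S\cup A)-F_x(S)\bigr]\le T\bigl(3p^+(x)I_x+\rho\bigr).$$
Given $v_T=x$, the same bound with $p^-(x)$ holds for $\mathbb E[F_x(S)-F_x(S\setminus A')]$. For this, use $Q$, $V\setminus S$, and $1-p$ in place of $P$, $S$, and $p$.

Now take expectations in (5.4) and sum with weights $\pi(W)/T$. The terms $g_{v_0}-g_{v_T}$ cancel. Adding (5.3), we obtain
$$\operatorname{sur}(f,m)\le\sum_x\Bigl(3m(x)\bigl(p^+(x)+p^-(x)\bigr)+\frac{2T^2}\delta\Bigr)I_x+2\rho\delta^2n.$$
The lemma follows by averaging over $p$ and using (5.1). ∎

## 6. Removing paths at random

Let $H$ be a digraph. For each subdigraph of $H$, fix an optimal fractional decomposition into non-trivial paths. Let $(H_t)_{t\ge0}$ be the continuous-time Markov chain which starts at $H$ and deletes the edges of each path at a rate equal to its weight in the current decomposition. Every surviving edge is deleted at rate one. Let $M_t$ be the number of paths deleted by time $t$.

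**Lemma 6.1.** *For all $t\ge0$,*
$$\mathbb E[M_t+\operatorname{ex}(H_t)]\le\operatorname{ex}(H)+2\int_0^t\mathbb E\operatorname{sur}(H_u)\,du.$$

*Proof.* Let $a(v)$ and $b(v)$ be the current weights of the paths starting and ending at $v$. Then $a(v)-b(v)=\operatorname{ex}_{H_t}(v)$ and $\sum_v\min\{a(v),b(v)\}=\operatorname{sur}(H_t)$.

The drift of $|\operatorname{ex}_{H_t}(v)|$ is $-|\operatorname{ex}_{H_t}(v)|$ if this excess is non-zero, and $2\min\{a(v),b(v)\}$ otherwise. Thus $\operatorname{ex}(H_t)$ has drift at most $-\operatorname{ex}(H_t)+\operatorname{sur}(H_t)$. The drift of $M_t$ is $\operatorname{ex}(H_t)+\operatorname{sur}(H_t)$. Add these and integrate. ∎

Although we have no control over the shapes of the paths, degrees and codegrees behave well.

**Lemma 6.2.** *Let $\gamma:=e^{-t}$.*

(a) *If no path contains two edges of $E'\subseteq E(H)$, then $|E'\cap E(H_t)|\sim\operatorname{Bin}(|E'|,\gamma)$.*

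(b) *Let $1/d\ll1/r_0\ll1$ and $r:=\gamma d\ge r_0$. Let $Y_t$ be the number of common outneighbours in $H_t$ of two distinct vertices. If $Y_0\le2d$, then $\mathbb P(Y_t>\gamma^2Y_0+2r^{2/3})\le d^{-8}$.*

*Proof.* In (a), the number of surviving edges decreases by one at a rate equal to its current value. It is therefore a pure death chain, which has the stated distribution.

For (b), no path contains two edges with the same head. So each common outneighbour is lost at rate $2$, and at most two are lost at once. Put $q:=\lceil\sqrt r\rceil$ and $\Psi(y):=\prod_{i=0}^{q-1}(y-2i)_+$. This function is convex and non-decreasing, so the drift of $\Psi(Y_t)$ is at most
$$-Y_t\bigl(\Psi(Y_t)-\Psi(Y_t-2)\bigr)=-\min\{Y_t,2q\}\Psi(Y_t)\le-2(q-1)\Psi(Y_t).$$
Writing $\lambda:=\gamma^2Y_0\le2r^2/d$, we get $\mathbb E\Psi(Y_t)\le2d\lambda^{q-1}$. By Markov's inequality, the required probability is at most
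$$2d\Bigl(\frac{\lambda}{\lambda+r^{2/3}}\Bigr)^{q-1}.$$
If $r\ge d^{1/3}$, this is at most $2d\,e^{-r^{1/6}/4}$, since $\lambda\le2r$. Otherwise it is at most $2d(2d^{-1/3})^{q-1}$. Both bounds suffice. ∎

## 7. Deriving Theorem 1.4

The first lemma needed for Theorem 1.4 says that an almost regular digraph has small surplus, provided that every small, almost isolated set has enough endpoints.

**Lemma 7.1 (Fractional decomposition lemma).** *Let $1/r\ll\xi\ll\varepsilon\ll1$ with $r\in\mathbb N$, and let $0\le\theta\le1$. Let $G$ be a digraph on $n$ vertices and $d^{\max}\le m\le d^{\max}+2$. Suppose that the following hold.*

(a) *$\Delta(G)\le r$ and $\sum_v((1-\xi)r-d(v))_+\le\xi n$.*

(b) *Every non-empty $B\subseteq V(G)$ with $|B|\le r/\xi$ and $\delta(G[B])\ge(1-\varepsilon)r$ satisfies $s(B)\ge(1-\theta)r$, where $s(v)=2m(v)-d(v)$.*

*Then $\operatorname{sur}(G,m)\le(2\theta+\varepsilon)n$.*

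The second deals with the final leftover.

**Lemma 7.2 (Absorbing lemma).** *Let $1/d\ll1/r_0,\varepsilon$ and $\kappa\in\{1,2\}$. Let $D$ be a digraph on $n$ vertices with all degrees $(1\pm0.01)d$. Then there is a spanning subdigraph $R\subseteq D$ with $\Delta(R)\le\sqrt d$ such that the following hold.*

(i) *$\operatorname{ex}(R)+\operatorname{ex}_\kappa(D\setminus R)\le\operatorname{ex}_\kappa(D)+\varepsilon n$.*

(ii) *Every $L\subseteq D\setminus R$ with $\Delta(L)\le2r_0$ satisfies $\operatorname{pn}(L\cup R)\le\operatorname{ex}(L\cup R)+\varepsilon n$.*

*Proof of Theorem 1.4.* Choose constants
$$1/d_0\ll\xi\ll\xi_1\ll\varepsilon_1\ll1/t_0,\,1/r_0\ll\varepsilon.$$
It suffices to obtain an error term of $5\varepsilon n$.

**Step 1: Reserving edges and endpoints.** Take $R$ from Lemma 7.2 and put $G:=D\setminus R$. All degrees of $G$ are $(1\pm2\xi)d$.

Attach $|\operatorname{ex}_G(v)|$ leaves to each vertex $v$, directed so that its excess becomes zero. If $|\operatorname{ex}_G(v)|\ge\kappa$, mark $\kappa$ of these leaves. Otherwise, independently with probability $(\kappa-|\operatorname{ex}_G(v)|)/2$, attach one further leaf in each direction, and then mark all leaves at $v$. Each vertex has at most three marked leaves, and $\kappa$ in expectation. The resulting digraph $H$ satisfies $\mathbb E\operatorname{ex}(H)=\operatorname{ex}_\kappa(G)$.

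**Step 2: Running the process.** Run the process of Section 6 on $H$ until time $t_1:=\log(d/r_0)$. Let $G_t:=H_t[V(G)]$, $\gamma:=e^{-t}$, and $r:=\gamma d$. Call $v\in V(G)$ *typical at time $t$* if it satisfies the following, where (T3) and (T4) are required only for $t\le t_0$.

- (T1) $d^\pm_{G_t}(v)$ differs from $\gamma d_G^\pm(v)$ by at most $r^{2/3}$, for both signs.
- (T2) $|N^+_{G_t}(v)\cap N^+_{G_t}(u)|\le\gamma^2|N^+_G(v)\cap N^+_G(u)|+2r^{2/3}$ for all $u\ne v$.
- (T3) $|N^+_{G_t}(v)\cap N^+_G(u)|\ge\gamma|N^+_G(v)\cap N^+_G(u)|-r^{2/3}$ for all $u$.
- (T4) At least $\gamma\kappa|N_G(v)|-r^{2/3}$ marked leaves are still attached to $N_G(v)$.

At most $4d^2$ vertices $u$ matter in (T2) and (T3). A path contains at most one outedge at $v$ and at most one pendant edge of each direction. So Lemma 6.2 and concentration show that $v$ is atypical with probability at most $r^{-5}$.

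Obtain $L_t$ from $G_t$ by deleting all edges at atypical vertices. Since $\mathbb E\,d_{G_t}(v)^2\le4r^2$, the Cauchy–Schwarz inequality gives
$$\mathbb E\,e(G_t\setminus L_t)\le n/r.\tag{7.1}$$

**Step 3: The surplus for $t\le t_0$.** With probability at least $1-d^{-2}$, at most $n/d^2$ vertices are atypical. The complementary event contributes $O(n/d)$ to the expected surplus, so we may disregard it.

Put $r':=\lceil(1+3\xi)r\rceil$ and $m:=\min\{d_{H_t}^{\max},d_{L_t}^{\max}+2\}$. We apply Lemma 7.1 to $(L_t,m)$ with $r',\xi_1,\varepsilon_1$ in place of $r,\xi,\varepsilon$. Condition (a) follows from (T1) and the bound on the number of atypical vertices.

Let $B$ be as in condition (b). Its vertices are typical and $r'/3\le|B|\le r'/\xi_1$. Let $A_t$ and $A$ be the adjacency matrices of $G_t$ and $G$, and let $Z:=A_t-\gamma A$. By (T2) and (T3), the off-diagonal entries of $ZZ^{\mathsf T}$ indexed by $B$ are at most $4r^{2/3}$. Its diagonal entries are at most $2d$. Therefore
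$$|e_{G_t}(B)-\gamma e_G(B)|^2\le|B|\,\|Z^{\mathsf T}\mathbf 1_B\|^2\le|B|\bigl(2d|B|+4r^{2/3}|B|^2\bigr)=o(d^4).$$
Thus $G[B]$ has average degree at least $(1-2\varepsilon_1)d$, and some $v\in B$ has at most $3\varepsilon_1d$ neighbours in $G$ outside $B$.

By the definition of $\kappa$, we have $\kappa|N_G(v)|\ge d_G(v)$. So by (T4), the number of marked leaves still attached to $B$ is at least
$$(1-2\xi)r-r^{2/3}-9\varepsilon_1d\ge(1-\theta)r',\qquad\text{where }\theta:=10\varepsilon_1e^{t_0}.$$
Moreover, $2m(u)-d_{L_t}(u)$ is at least the number of marked leaves still attached to $u$. Hence (b) holds. Lemma 7.1, Proposition 4.2, and (7.1) give
$$\int_0^{t_0}\mathbb E\operatorname{sur}(H_t)\,dt\le3\theta t_0n\le\varepsilon n/2.\tag{7.2}$$

**Step 4: The surplus for $t_0<t\le t_1$.** Apply Lemma 5.1 to $L_t$ with $\delta:=r/4$ and $m:=\max\{d^{\max}_{L_t},\delta\}\le2r$. Note that $m(v)\le d_{H_t}^{\max}(v)$ for typical $v$.

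Any two vertices of $L_t$ have at most $c:=2\gamma r+2r^{2/3}$ common outneighbours. For sets $X,Y$ of size at most $2r$, it follows that
$$e(X,Y)^2\le|Y|\sum_{y\in Y}|N^-(y)\cap X|^2\le|Y|\bigl(e(X,Y)+c|X|^2\bigr)\le16cr^3.$$
Taking $X$ and $Y$ to be neighbourhoods, we see that all entries of $P^3$ and $Q^3$ are $O(c^{1/2}r^{-3/2})$. The same holds for higher powers, as the matrices are substochastic. The entries of the first two powers are at most $4/r$. Hence
$$m(x)p^\pm(x)=O\bigl(r^{-1/4}+\sqrt{c/r}\bigr)=O\bigl(\gamma^{1/2}+r^{-1/6}\bigr),$$
with absolute implicit constants. By Lemma 5.1, Proposition 4.2, and (7.1),
$$\int_{t_0}^{t_1}\mathbb E\operatorname{sur}(H_t)\,dt=O\bigl(e^{-t_0/2}+r_0^{-1/6}\bigr)n\le\varepsilon n/2.\tag{7.3}$$

**Step 5: Completing the decomposition.** Discard the pendant edges from the deleted paths. Decompose $L_{t_1}\cup R$ by Lemma 7.2(ii), and take the edges of $G_{t_1}\setminus L_{t_1}$ as separate paths. The excess is subadditive, and deleting an edge changes it by at most one. So
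$$\operatorname{pn}(D)\le M_{t_1}+\operatorname{ex}(H_{t_1})+\operatorname{ex}(R)+\varepsilon n+2e(G_{t_1}\setminus L_{t_1}).$$
Take expectations and apply Lemma 6.1, Lemma 7.2(i), and (7.1)–(7.3). This gives $\operatorname{pn}(D)\le\operatorname{ex}_\kappa(D)+5\varepsilon n$. ∎

## 8. The absorbing step: proof of Lemma 7.2

As in [1, 17], we exploit the absence of short cycles. We build $R$ from long random walks, so that reserving it creates little new excess.

*Proof of Lemma 7.2.* Choose $1/d\ll1/\ell\ll1/k\ll1/r_0,\varepsilon$.

**Step 1: Constructing $R$.** Let $P$ be the forward walk for $(D,d^{\max})$ and put $q:=k/(\ell d)$. At time $0$, start a Poisson number of walks with mean $q\,d^{\max}(v)$ at each vertex $v$. At each of the times $1,\dots,\ell-1$, start a further Poisson number with mean $q\operatorname{ex}_D(v)_+$. All walks move independently according to $P$ until they are killed or time $\ell$ is reached.

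By induction, the expected number of walks at $v$ is $q\,d^{\max}(v)$ at each time before $\ell$. Thus each edge is traversed $k/d$ times in expectation.

Each step has probability at most $3/d$ of going to a specified vertex. Consequently, any $j\le12$ specified edges are all traversed with probability $O(d^{-j})$, where the constants may depend on $k$ and $\ell$. So the expected number of cycles of length at most $12$ among the traversed edges, with arbitrary orientations, is $O(n/d)$. The same bound holds for pairs of traversals of one edge, and for traversals made by walks which revisit a vertex.

The number of walks using an edge at $v$ is Poisson with mean between $0.48k$ and $1.01k$. Each uses at most two edges at $v$, unless it revisits $v$.

Obtain $R$ from the traversed edges by discarding repeated edges, edges on cycles of length at most $12$, and edges at vertices of degree greater than $5k$. By the Chernoff bound, the expectations of both the number of discarded traversals and
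$$\sum_v\bigl(k/4-d_R(v)\bigr)_+\tag{8.1}$$
are at most $n/k$.

To check (i), write $\operatorname{ex}_R(v)=a(v)+b(v)$, where $a(v)$ is the number of walks started at $v$ after time $0$ minus the number killed at $v$. Then $a(v)\operatorname{ex}_D(v)\ge0$ and $\mathbb E|a(v)|\le k|\operatorname{ex}_D(v)|/d$. The term $b(v)$ comes from discarded traversals and from walks present at time $0$ or $\ell$. Hence $\mathbb E\sum_v|b(v)|\le3n/k$.

The non-negative quantity
$$|\operatorname{ex}_R(v)|+\max\{|\operatorname{ex}_{D\setminus R}(v)|,\kappa\}-\max\{|\operatorname{ex}_D(v)|,\kappa\}$$
is at most $2|b(v)|$ if $|\operatorname{ex}_D(v)|\ge\sqrt d$, and at most $2|a(v)|+2|b(v)|$ otherwise. Its sum over $v$ thus has expectation at most $7n/k$. Fix an outcome in which (i) holds and (8.1) is at most $\varepsilon n$.

**Step 2: Decomposing $L\cup R$.** Let $G:=L\cup R$ and $m(v):=\max\{d_G^{\max}(v),k/8\}\le6k$. Then $\operatorname{ex}(G,m)\le\operatorname{ex}(G)+\varepsilon n/2$.

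At each vertex $v$, pad both the inedges and the outedges with blanks to obtain two lists of length $m(v)$. Match the two lists uniformly at random, independently for different vertices. This decomposes $G$ into closed trails and at most $\operatorname{ex}(G,m)$ open trails.

Let $g:=k^{3/2}$. Whenever at most $g$ consecutive edges of a trail form a cycle, cut the trail between two of these edges. At most $2e(G)/g$ further cuts leave only pieces of length at most $g$, and these are paths. With $P$ now denoting the forward walk for $(G,m)$, the expected number of cuts of the first kind is at most
$$\sum_vm(v)\sum_{j=2}^gP^j(v,v).\tag{8.2}$$

Split $P=P_L+P_R$ according to the two edge sets. The entries of $P$ are $O(1/k)$, and the row and column sums of $P_L$ are $O(r_0/k)$, now with absolute constants. Every power of $P$ has row sums at most $1$. It has column sums at most $48$, since $\sum_um(u)P^j(u,v)\le m(v)$.

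For $2\le j\le12$, we have $P_R^j(v,v)=0$, and so $P^j(v,v)=O(r_0/k^2)$. Also, $R$ has at most one walk of length three from any vertex to any other, so the entries of $P_R^3$ are $O(k^{-3})$. Entrywise,
$$P^{12}\le(P^3-P_R^3)^4+\sum_{i=0}^3P^{3i}P_R^3P^{9-3i}.$$
So the entries of $P^j$ for $j\ge12$ are $O(r_0^4k^{-4}+k^{-3})=O(k^{-3})$. Therefore both (8.2) and $2e(G)/g$ are $O(n/\sqrt k)$, which proves (ii). ∎

## 9. Clusters

The following partition is used in the proof of Lemma 7.1. We refer to the members of $\mathcal B$ as *clusters*.

**Lemma 9.1.** *Let $1/r\ll\xi\ll\beta\ll1$, and let $G$ satisfy Lemma 7.1(a). Then there are constants with $\xi\ll\alpha\ll\nu\ll\varphi\le\beta$ and a partition of $V(G)$ into $X$, $V_0$, and the members of a family $\mathcal B$ such that the following hold.*

(i) *$|X|\le\beta n$.*

(ii) *Every $S\subseteq V_0$ with $|S|\le r/\beta$ satisfies*
$$e(S,V_0\setminus S)+e(V_0\setminus S,S)+\sum_{v\in S}|\operatorname{ex}_G(v)|\ge\varphi r|S|.$$

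(iii) *Each $B\in\mathcal B$ satisfies $r/3\le|B|\le r/\beta$ and $\delta^0(G[B])\ge(1/2-\alpha)r$.*

(iv) *For all distinct $x,y\in B\in\mathcal B$, there is $2\le\ell\le1/\nu$ such that $G[B]$ contains at least $\nu r^{\ell-1}$ paths of length $\ell$ from $x$ to $y$.*

*Proof.* Put $h(S):=r|S|-2e(S)+\sum_{v\in S}|\operatorname{ex}_G(v)|$. Call a non-empty set $S$ *$\psi$-closed* if $|S|\le r/\beta$ and $h(S)\le\psi r|S|$. For $\psi\le\beta$, such a set has size at least $r/3$. So the largest number $q(\psi)$ of disjoint $\psi$-closed sets is at most $3n/r$.

Consider a sufficiently rapidly decreasing sequence of $\lceil30/\beta^2\rceil+1$ constants, starting at $\beta$. It has consecutive terms $\omega\ll\psi$ with
$$q(\psi)-q(\omega)\le\frac{\beta^2n}{10r}.\tag{9.1}$$
Set $\varphi:=\psi/30$ and $\alpha:=2\sqrt\omega/\beta$. Let $\mathcal S$ be a family of $q(\omega)$ disjoint $\omega$-closed sets. Put into $X$ all members of $\mathcal S$ which contain two disjoint $\psi$-closed sets. By (9.1), these cover at most $\beta n/10$ vertices.

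For any other $S\in\mathcal S$,
$$\sum_{v\in S}\bigl(r-2\min\{d^+_{G[S]}(v),d^-_{G[S]}(v)\}\bigr)\le2h(S).$$
So at most $\sqrt\omega|S|$ vertices have an in- or outdegree below $(1/2-\sqrt\omega)r$ in $G[S]$. Move them to $X$. The rest of $S$ is a cluster $B$ satisfying (iii).

Every partition $B=Y\cup Z$ with $|Y|,|Z|\ge r/10$ satisfies
$$e(Y,Z)\ge\varphi r^2.\tag{9.2}$$
Otherwise (iii) would give $e(Z,Y)\le(\varphi+2\alpha/\beta)r^2$ and hence $h(Y),h(Z)\le3\varphi r^2$. Both sets would then be $\psi$-closed.

For (iv), let $Y_1:=N^+(x)\cap B$. Obtain $Y_{j+1}$ from $Y_j$ by adding the vertices of $B$ with at least $\varphi\beta r/2$ inneighbours in $Y_j$. By (9.2), this adds at least $\varphi r/2$ vertices as long as $|B\setminus Y_j|\ge r/10$. So $y$ has at least $r/3$ inneighbours in $Y_j$ for some $j\le2/(\varphi\beta)+1$.

Let $W_i(v)$ count the $(x,v)$-walks of length $i$ in $G[B]$. By induction, $\sum_{i=1}^jW_i(v)r^{1-i}\ge(\varphi\beta/2)^{j-1}$ for all $v\in Y_j$. Hence $W_\ell(y)\ge2\nu r^{\ell-1}$ for some $2\le\ell\le j+1$, provided $\nu\ll\varphi$. At most $\ell^2|B|^{\ell-2}$ of these walks repeat a vertex, which proves (iv).

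Finally, start with $V_0:=V(G)\setminus\bigcup\mathcal S$ and repeatedly remove a set violating (ii), until none remains. Let $X'$ be the union of the removed sets. The sum of $h(S)$ over these sets is at most $2\varphi r|X'|+(\omega+2\xi)rn$.

If $|X'|\ge\beta n/2$, then this sum is at most $\psi r|X'|/10$. At least nine tenths of $X'$ then lie in removed sets which are $\psi$-closed, contradicting (9.1). So adding $X'$ to $X$ gives both (i) and (ii). ∎

## 10. Constructing layouts: proof of Lemma 7.1

In Steps 1–3, we construct a weighted family of paths which almost covers the edges between any vertex and any cluster. In Steps 4 and 5, we apply Lemma 5.1 to the remainder.

*Proof of Lemma 7.1.* Choose $\xi\ll\beta\ll\eta\ll\varepsilon$ and apply Lemma 9.1. Throughout this proof, constants in $O(\cdot)$ may depend on $\nu,\varphi,\beta,\eta$, but not on $\alpha$ or $r$. Let $K:=r/2$ and $C:=\bigcup\mathcal B$. Note that $|\mathcal B|\le3n/r$.

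Increase $m$ by $\theta r/(2|B|)$ at each vertex of each cluster $B$. By Proposition 4.2(a), it suffices to show that the new surplus is at most $\varepsilon n$. By (b) and Lemma 9.1(iii), we now have
$$s(B)\ge r\qquad\text{and}\qquad s(v)\le3\alpha r\qquad\text{for all }v\in B\in\mathcal B.\tag{10.1}$$

An edge is *external* if it does not lie inside a cluster. Each vertex of $C$ meets at most $2\alpha r$ external edges. If a vertex $u\notin B$ sends at least $\beta r$ edges to a cluster $B$, these edges form a *bundle*. The same applies to the edges from $B$ to $u$. In either case $u\notin C$. Edges in bundles are *heavy*, and all other external edges are *light*.

**Step 1: Contracting the clusters.** Form a network with a source $\sigma$, a sink $\tau$, and two nodes $x_{\rm in},x_{\rm out}$ for each $x\in V(G)\cup\mathcal B$. Define a flow $g$ as follows.

- For each external edge $uv$, the arc $u_{\rm out}v_{\rm in}$ carries $1$.
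- For $v\notin C$, the arcs $\sigma v_{\rm in}$, $v_{\rm in}v_{\rm out}$, and $v_{\rm out}\tau$ carry $\operatorname{ex}_G(v)_+$, $d^{\max}(v)$, and $(-\operatorname{ex}_G(v))_+$, respectively.
- For $v\in B\in\mathcal B$, the arcs $v_{\rm in}B_{\rm in}$ and $B_{\rm out}v_{\rm out}$ carry the external indegree and outdegree of $v$, respectively.
- With $e_B:=s^+(B)-s^-(B)$, the arcs $\sigma B_{\rm in}$ and $B_{\rm out}\tau$ carry $(e_B)_+$ and $(-e_B)_+$. The value on $B_{\rm in}B_{\rm out}$ is determined by conservation and is $O(\alpha r^2)$.

Decompose $g$ into cycles and a family $\mathcal A$ of $(\sigma,\tau)$-paths, each of weight one. For each cluster $B$, select $\min\{|e_B|,r\}$ paths of $\mathcal A$ which use $\sigma B_{\rm in}$ or $B_{\rm out}\tau$. Reduce the weight of every selected path to $1/2$, and obtain $g_1$ from $g$ by subtracting the weighted family $\mathcal A$.

The flow $g_1$ has value at most $3n/2$. Moreover, for $v\notin C$,
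$$g_1(v_{\rm in}v_{\rm out})\le d^{\max}(v)-\tfrac12|\operatorname{ex}_G(v)|=\tfrac12d(v)\le K.$$

Apply Fact 4.1 to $g_1/K$ to obtain $Z$. Then $Z$ uses at most one external inedge and one external outedge at each vertex of $G$. It sends $O(\alpha r)$ units through each cluster.

If $Z$ uses neither $\sigma B_{\rm in}$ nor $B_{\rm out}\tau$, add one unit along $\sigma B_{\rm in}B_{\rm out}\tau$. By (10.1),
$$K\cdot\mathbb P(\text{a unit is added at }B)\le\tfrac12(r-|e_B|)_+\le\min\{s^+(B),s^-(B)\}.$$
Therefore, after these additions,
$$K\mathbb EZ+\mathcal A\text{ carries at most }s^+(B)\text{ on }\sigma B_{\rm in}\text{ and at most }s^-(B)\text{ on }B_{\rm out}\tau.\tag{10.2}$$

**Step 2: Choosing a layout.** We give each unit of $Z$ arriving at $B_{\rm in}$ an *inport* in $B$, and each unit leaving $B_{\rm out}$ an *outport* in $B$. We do so in the following order.

1. The port of a light edge is its endpoint in $B$.
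2. For each unit coming from $\sigma$, independently sample $v\in B$ with probability $s^+(v)/s^+(B)$. For units going to $\tau$, use $s^-$ instead. The sample becomes the port unless it coincides with a light port or another sample. In that case the unit is *misplaced*.
3. In turn, give each misplaced unit a uniformly random vertex of $B$ which is not yet a port.
4. In turn, replace each heavy edge by a uniformly random edge of its bundle whose endpoint in $B$ is not yet a port. This endpoint becomes its port.

There are $O(\alpha r)$ ports in $B$. Each heavy edge is chosen with probability at most $2/K$. So (10.1) and (10.2) imply that
$$\mathbb P(v\text{ is a port})=O(\alpha)\qquad\text{for every }v\in C.\tag{10.3}$$

Let $b(v)$ be $K$ times the probability that $v$ is the port of a misplaced unit. Then
$$b(v)=O(\alpha r)\qquad\text{and}\qquad b(V(G))=O(\alpha n).\tag{10.4}$$
For the second bound, note that an arc $e$ at $\sigma$ or $\tau$ never carries more than $g_1(e)/K+1$ units. We may thus draw at most $6n/K$ samples in advance, independently of $Z$. Given the value of one sample, it coincides with a light port or another used sample with probability $O(\alpha)$.

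Two ports coincide only if both are light, one being an inport and the other an outport. In that case, join the two edges at their common endpoint. In each cluster, match the other inports to the other outports by *virtual edges*. Together with the chosen external edges, these form vertex-disjoint paths and cycles. Choose the matchings so that there are as few cycles as possible.

No cycle contains a virtual edge. Indeed, every cluster has a unit from $\sigma$ or to $\tau$, and hence a virtual edge which lies on a path. If it also had a virtual edge on a cycle, then exchanging the heads of these two edges would merge the cycle into the path.

In particular, no cycle contains a heavy edge. Discard the cycles. The remaining paths form our *layout*.

**Step 3: Replacing the virtual edges.** Fix a cluster $B$ and let $J:=\lceil1/\alpha\rceil$. Independently of each other and of the layout, give each vertex of $B$ the label $0$ with probability $\beta$, and otherwise a uniform label in $\{1,\dots,J\}$. For each pair $x,y$, fix a length $\ell$ as in Lemma 9.1(iv), and call the corresponding paths *connectors*.

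By concentration, the following hold with probability $1-o(1)$ as $r\to\infty$, and we condition on them.

- Each vertex has at most $\Delta':=\lceil(1/2+2\alpha)(1-\beta)r/J\rceil$ inneighbours and at most $\Delta'$ outneighbours in $B$ with any given positive label.
- For each pair $x,y$, at least $\nu\beta^\ell r^{\ell-1}/2$ connectors have all internal vertices labelled $0$.

For each $1\le j<J$, use König's theorem to split the edges from label $j$ to label $j+1$ into $\Delta'$ matchings, and choose one uniformly. (This layering goes back to Alon [1].) The chosen matchings form a system $F$ of disjoint paths covering the vertices with positive labels.

Each edge of $G[B]$ lies in $F$ with probability between $(1-\beta)(1-6\alpha)/K$ and $1/K$. So each vertex has an outedge in $F$ with probability at least $1-\beta-8\alpha$, and likewise an inedge. In particular, it is an endpoint of a path of $F$ with probability $O(\alpha)$.

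If $F$ has more than $\sqrt\alpha\,r$ paths, discard all of them. This happens with probability $O(\sqrt\alpha)$. Then delete the ports from $F$, which leaves $O(\sqrt\alpha\,r)$ paths.

Replace one virtual edge $xy$ of $B$ by an $(x,y)$-path which contains all these paths, joined by connectors. Replace every other virtual edge by a single connector. Choose the connectors in turn, each uniformly among those whose internal vertices have label $0$ and avoid the ports and earlier connectors. Only $O(\sqrt\alpha\,r)$ vertices are excluded, so at least $\nu\beta^\ell r^{\ell-1}/4$ choices remain each time.

By (10.3) and the independence of $F$ and the ports, a given vertex is an endpoint of a connector with probability $O(\alpha)$. A given edge is the first or last edge of a particular connector with conditional probability $O(1/r)$. It is one of the other edges with conditional probability $O(1/r^2)$. So each edge lies on a connector with probability $O(\sqrt\alpha/r)$.

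Doing this in every cluster gives a random set of paths in $G$. Give each path a weight equal to $K$ times its probability of occurring.

We also turn each path of $\mathcal A$ into a random path of $G$, keeping its total weight. Such a path visits each cluster at most once. Choose its ports as in Step 2, but allow coincidences, so that no unit is misplaced. Join its two ports in a cluster by a uniformly random connector if they differ. The total weight having a port at a given vertex is $O(\alpha r)$, and the total weight passing through a cluster is $O(\alpha r^2)$. So these connectors put load $O(\alpha)$ on each edge.

Let $f_0$ and $m_0$ be the edge and vertex loads of the two families together. We have established the following.

- (L1) $f_0\le1+O(\sqrt\alpha)\le1+\beta$.
- (L2) The total load of each bundle equals its size.
- (L3) For $v\in B\in\mathcal B$, both the inedges and the outedges at $v$ in $G[B]$ have total load at least $(1-2\beta)K$.
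- (L4) The paths starting at $v$ have total weight at most $s^+(v)+b(v)$, and those ending at $v$ have total weight at most $s^-(v)+b(v)$.

Here (L2) holds because $g_1+\mathcal A=g$ and no heavy edge was discarded. The same identity gives (L1) for external edges, since only an $O(\alpha)$ proportion of a bundle is ever excluded in Step 2. Property (L4) follows from (10.2) and the definition of $g$.

**Step 4: The remainder.** Let $\lambda:=(1-\eta)/(1+\beta)$ and $\delta:=\eta r/4$. Define
$$f:=1-\lambda f_0\qquad\text{and}\qquad m'(v):=m(v)-\lambda m_0(v)+b(v)+\frac\eta2\Bigl(\frac r2-d(v)\Bigr)_+.$$
By (L1), we can write $f=\eta+f'$ with $f'\ge0$. By (L2), (L3), and the definition of light edges, every vertex $u$ and cluster $B$ satisfy
$$\sum_{v\in B}f'(vu)\le3\beta r\qquad\text{and}\qquad\sum_{v\in B}f'(uv)\le3\beta r.\tag{10.5}$$
By (L4),
$$m'(v)-f^\mp(v)\ge\eta s^\pm(v)+\frac\eta2\Bigl(\frac r2-d(v)\Bigr)_+.\tag{10.6}$$
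Thus $(f,m')$ is an instance, and $\delta\le m'\le2r$. By (10.1), (10.4), and (10.5), we also have $m'\le\eta r$ on $C$. Proposition 4.2, (10.4), and assumption (a) give
$$\operatorname{sur}(G,m)\le\operatorname{sur}(f,m')+\eta n.\tag{10.7}$$

**Step 5: Applying the random walk lemma.** Let $P$ and $T$ be as in Lemma 5.1 for $(f,m')$. Fix a vertex $x$ and put
$$\mu=\mu_x:=\frac1T\sum_{j=1}^TP^j(x,\cdot)\qquad\text{and}\qquad y(v):=\frac{\mu(v)}{m'(v)}.$$
Then $\mu\le1/\delta$, $y\le1/\delta^2$, and $\mu-\mu P\le P(x,\cdot)/T$. Hence, for every vertex $u$,
$$\mu(u)\le\sum_{v\in N^-(u)}y(v)f(vu)+\frac1{T\delta}.\tag{10.8}$$
We split this sum according to the location of $v$. The vertices of $X$ contribute at most $\mu(X)/\delta$.

For $v\in B\in\mathcal B$, applying (10.8) to $v$ gives $y(v)\le\mu(B)/\delta^2+O(\alpha/r^2)$, since $v$ has at most $2\alpha r$ external edges. By (10.5), the vertices of $C$ therefore contribute at most
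$$\frac{\eta\mu(C)}\delta+\frac{3\beta r}{\delta^2}+O\Bigl(\frac\alpha r\Bigr)\le\frac{4\mu(C)+\eta}r.$$

To deal with $V_0$, note that
$$\sum_{vv'\in E(G)}f(vv')\bigl(y(v)-y(v')\bigr)^2+\sum_v\bigl(2m'(v)-f^+(v)-f^-(v)\bigr)y(v)^2=2\sum_vy(v)(\mu-\mu P)(v)\le\frac2{T\delta^2}.$$
Since $f\ge\eta$, it follows from (10.6) that
$$\sum_{vv'\in E(G)}\bigl(y(v)-y(v')\bigr)^2+\sum_v|\operatorname{ex}_G(v)|\,y(v)^2=O\Bigl(\frac1{Tr^2}\Bigr).\tag{10.9}$$

Let $a:=\eta/r^2$ and $S_z:=\{v\in V_0:y(v)>z\}$. As $\sum_vy(v)\le1/\delta$, we have $|S_{a/2}|\le8r/\eta^2\le r/\beta$. Apply Lemma 9.1(ii) to $S_z$ and integrate over $z\in[a/2,a]$. This gives
$$\frac a2\varphi r|S_a|\le\sum_{vv'\text{ meeting }S_{a/2}}|y(v)-y(v')|+\sum_{v\in S_{a/2}}|\operatorname{ex}_G(v)|\,y(v)=O(T^{-1/2}),$$
by (10.9) and the Cauchy–Schwarz inequality. So $|S_a|=O(r/\sqrt T)$, and $V_0$ contributes at most $ar+|S_a|/\delta^2\le2\eta/r$ to (10.8).

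Altogether,
$$p^+(x)\le\frac{\mu_x(X)}\delta+\frac{4\mu_x(C)+4\eta}r.$$
Since $m'P\le m'$, we have $\sum_xm'(x)\mu_x(v)\le m'(v)$ for all $v$. Thus
$$\sum_xm'(x)p^+(x)\le\frac{2r|X|}\delta+4\eta n+8\eta n\le13\eta n.$$
All the properties used in this step are invariant under reversing the edges, so the same bound holds for $p^-$. By Lemma 5.1 and (10.7), $\operatorname{sur}(G,m)\le236\eta n\le\varepsilon n$, as required. ∎

## 11. Concluding remarks

### 11.1. The exact conjecture

Our method does not remove the error term from Theorem 1.2. It controls the unwanted endpoints only on average, whereas Conjecture 1.1 allows none at all. An exact proof for large $d$ would also have to handle clusters which are close to tournaments, where the techniques of [7, 12] seem necessary.

### 11.2. Cycle decompositions

Does every $r$-regular oriented graph on $n$ vertices have a decomposition into $(1/2+o(1))n$ cycles as $r\to\infty$? This would be a sparse analogue of Kelly's conjecture. Lemma 6.2 holds equally when cycles are removed instead of paths. The main missing ingredient is a version of Lemma 5.1 for cycles, which would sharpen the bound of Bai and Wu [4] when random walks spread out.
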